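# Remez inequalities on fractals of any dimension: linear functions control all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Brudnyi and Yu. Brudnyi proved Remez inequalities on Ahlfors regular sets of dimension $s>2n-2$ in $\mathbb C^n$ and $s>n-1$ in $\mathbb R^n$, with constants depending on the degree. We remove the restriction on the dimension and the dependence on the degree, and we determine the critical exponent. A doubling measure satisfies a strong Remez inequality, uniformly in the degree, if and only if its support stays uniformly away from hyperplanes. If relative $\varepsilon$-neighbourhoods of hyperplanes have relative measure $O(\varepsilon^\gamma)$, the inequality holds in degree $k$ with exponent $k/\gamma$, up to a logarithmic factor. The exponent is optimal for each such measure, and in general the logarithmic factor cannot be replaced by a constant.

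## 1. Introduction

Let $\mathcal P_k$, $k\ge1$, be the space of complex polynomials of degree at most $k$ on $\mathbb C^n$, and write $\|p\|_E=\sup_E|p|$. Balls $B(x,r)$ are closed Euclidean balls in $\mathbb C^n$, and $2B$ is the concentric double of $B$. We write $E^{(\rho)}=\{z:\operatorname{dist}(z,E)\le\rho\}$. We regard $\mathbb R^n$ as a subset of $\mathbb C^n$, so all results include real polynomials on real sets.

Let $\mu$ be a nonzero Radon measure with support $X$. Fix $r_0\in(0,\infty]$, for example $r_0=\operatorname{diam}X$. Call a ball *admissible* if its centre is in $X$ and its radius is at most $r_0$. We study the *strong Remez inequality*

$$
\|p\|_B\le\Big(C\,\frac{\mu(B)}{\mu(\omega)}\Big)^{ck}\|p\|_\omega .\tag{R}
$$

We say that (R) holds with exponent $c>0$ if one constant $C$ works for all $k$, all $p\in\mathcal P_k$, all admissible $B$, and all Borel sets $\omega\subset B$ of positive measure.

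The basic example is $\mu=\mathcal H^s|_X$ for an *$s$-set* $X$, meaning that $\mu(B(x,r))\asymp r^s$ for $x\in X$ and $r\le\operatorname{diam}X$. This measure is *doubling*: $\mu(2B)\le C\mu(B)$ for all balls centred in $X$.

### Previous results

**Large dimension.** Brudnyi and Brudnyi [BB, Theorem 2.1, Corollary 2.2] proved the inequality in (R) for $s$-sets in $\mathbb C^n$ with $s>2n-2$, with $C$ depending on $k$. For $s>n-1$ in $\mathbb R^n$ they obtained an unspecified dependence on $\mu(\omega)$ [BB, Theorem 2.6]. They asked whether $C$ can be independent of $k$, and whether a power bound holds in the real case for $n>2$.

In the complex case, a constant independent of $k$ follows from Zeriahi's minimum principle [Z]. In the real case, power bounds with degree-dependent constants follow from the covering estimates of A. Brudnyi [Br] and Yomdin [Y]. Recent work treats logarithmic gauges at dimension $n-1$ [HWW, X] and spheres [CH]. In particular, Xie's estimate [X, Theorem 2.1] gives bounds $C^k$ on real sets of positive content for the gauge $r^{n-1}(\log\frac1r)^{-\beta}$, $\beta>1$. All these results need sets larger than a hypersurface.

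**Small dimension.** Products of one-dimensional sets can be treated one variable at a time; see [BB, BY]. Beyond products, power bounds for sublevel sets are known for absolutely decaying doubling measures [KLW, §7] and for irreducible self-similar measures [BHZ, Theorem 4.4], [BaY]. There the constant and the exponent depend on the degree or on the family of functions.

For closed subsets of $\mathbb R^n$, a bound $\|p\|_B\le R_k\|p\|_{X\cap B}$ for $k=1$ implies such a bound, with some finite $R_k$, for every $k$ [JW, Ch. II]. In one variable, Pommerenke's theorem on uniformly perfect sets [P] gives $R_k\le C^k$. Białas-Cież and Pierzchała [BP] recently proved that compact sets with a global Markov inequality have Hölder continuous Green functions. This gives a bound $C^k$ for each fixed such set and ball.

### New results

Hyperplanes are complex affine hyperplanes. Following [KLW] and [BFKRW], we use two notions.

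* The measure $\mu$ is **$(A,\gamma)$-decaying**, where $A\ge1$ and $\gamma>0$, if $\mu(B\cap L^{(\varepsilon r)})\le A\varepsilon^\gamma\mu(B)$ for every admissible $B=B(x,r)$, every hyperplane $L$ and every $\varepsilon>0$.
* A closed set $X$ is **diffuse** if there is $\delta\in(0,1]$ such that, for every admissible $B=B(x,r)$ and every hyperplane $L$, some point of $X\cap B$ has distance at least $\delta r$ from $L$.

If $X\subset\mathbb R^n$, it suffices to test real hyperplanes. Indeed, taking real or imaginary parts shows that $L^{(\rho)}\cap\mathbb R^n$ lies within $\sqrt2\rho$ of a real hyperplane.

**Theorem 1.** *Let $\mu$ be $(A,\gamma)$-decaying. There is $C=C(n,A,\gamma)$ such that the following holds for every ball $B$ of radius at most $r_0$. If $p\in\mathcal P_k$ and $\omega\subset B$ is a Borel set of positive measure, then*

$$
\|p\|_B\le\Big(\frac{C\log^C(e/\lambda)}{\lambda}\Big)^{k/\gamma}\|p\|_\omega,
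\qquad \lambda=\frac{\mu(\omega)}{\mu(2B)}.\tag{1}
$$

*More generally, let $u=\frac1k\log|p|$ with $0\ne p\in\mathcal P_k$, or let $u\not\equiv-\infty$ be plurisubharmonic near $7B$ with $\max_{7B}u\le\max_Bu+1$. Then*

$$
\mu\{x\in B:\ u(x)\le\max_Bu-t\}\le(t+2)^Ce^{-\gamma t}\mu(2B),\qquad t\ge0.\tag{2}
$$

Theorem 1 assumes neither doubling nor any lower bound on the dimension. For doubling measures it gives a complete characterization.

**Corollary 2.** *Let $\mu$ be doubling; for example, let $\mu$ be Hausdorff measure on a closed $s$-set with any $s>0$. Then (R) holds with some exponent if and only if $X$ is diffuse. In that case*

$$
\inf\{c:\ \text{(R) holds with exponent }c\}=1/\gamma^*,
$$

*where $\gamma^*$ is the supremum of those $\gamma$ for which $\mu$ is $(A,\gamma)$-decaying for some $A$.*

For example, every self-similar set $X\subset\mathbb R^n$ not contained in a hyperplane is diffuse, with $r_0=\operatorname{diam}X$. This is because $X\cap B(x,r)$ contains a similar copy of $X$ of diameter comparable to $r$. Under the open set condition $X$ is an $s$-set [H]. So (R) holds on all these sets, however small their dimension.

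The infimum in Corollary 2 need not be attained, even when $\gamma^*$ is.

**Theorem 3.** *For every $\gamma\in(0,1)$ there is a doubling measure on $\mathbb R^2$ that is $(A,\gamma)$-decaying with $r_0=\infty$, but for which (R) fails with exponent $1/\gamma$. Thus the logarithm in (1) cannot be omitted.*

There is also a version without measures. For a nonempty closed set $X\subset\mathbb C^n$, let $R_k\in[1,\infty]$ be the best constant in $\|p\|_B\le R_k\|p\|_{X\cap B}$, over all $p\in\mathcal P_k$ and all admissible $B$.

**Theorem 4.** *We have $R_1^k\le R_k\le(2R_1)^{C_nk}$ for all $k$, where $C_n$ depends only on $n$.*

Finally, in the range of dimensions considered in [BB], the method gives a bound with no logarithm. Let $\mathcal H^s_\infty(\omega)$ be the infimum of $\sum r_i^s$ over covers of $\omega$ by balls of radii $r_i$.

**Theorem 5.** *Let $\mathbb K=\mathbb R$ or $\mathbb C$, $d=\dim_{\mathbb R}\mathbb K$, $0<\alpha\le d$ and $s=d(n-1)+\alpha$. Let $B$ have radius $r$ and centre in $\mathbb K^n$, and let $\omega\subset B\cap\mathbb K^n$ satisfy $\mathcal H^s_\infty(\omega)>0$. Then*

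$$
\|p\|_B\le\Big(\frac{C_n\,r^s}{\mathcal H^s_\infty(\omega)}\Big)^{k/\alpha}\|p\|_\omega,\qquad p\in\mathcal P_k .
$$

*The exponent $k/\alpha$ is optimal.*

For subsets of the upper regular sets in [BB], $\mathcal H^s(\omega)$ is at most a constant times $\mathcal H^s_\infty(\omega)$. So Theorem 5 answers both questions of [BB] at once. Its complex case is essentially due to Zeriahi. In the real case, the point is to have the sharp exponent together with a constant independent of $k$. The main new results are Theorem 1, Corollary 2, and Theorems 3 and 4.

**Method.** We show that points where the growth rate of $u$ stays nearly constant over many scales lie near a hyperplane. This is a plurisubharmonic analogue of Logunov's simplex lemma [L]; compare also the results on Lelong numbers in [CT]. We then sort points by the scales at which the growth rate drops, as in quantitative stratification [CNV]. A decomposition by density levels similar to Lemma 6 appears in [X].

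## 2. Growth rates

"Psh on a closed ball" means plurisubharmonic, and not identically $-\infty$, on a connected neighbourhood of the ball. For such $u$, put $M(x,r)=\max_{B(x,r)}u$. We use the standard facts that $M(x,r)$ is finite, nondecreasing and convex in $\log r$, and tends to $u(x)$ as $r\to0$.

For integers $j$ set

$$
M_j(x)=M(x,e^{-j}),\qquad N_j(x)=M_j(x)-M_{j+1}(x).
$$

By convexity, $N_j(x)\ge N_{j+1}(x)\ge0$. If $|y-x|\le e^{-j}$, inclusion of balls gives

$$
N_{j-2}(y)\le M_{j-3}(x)-M_j(x)\le3N_{j-3}(x).\tag{3}
$$

Call $u$ *normalized* if it is one of the functions in Theorem 1, with $B=B(0,1)$ and $\max_Bu=0$. Then $M(x,er)-M(x,r)\le1$ for $x\in B$ and $r\le2$. For $u=\frac1k\log|p|$, this follows from convexity and $M(x,r)\le\log r+O(1)$ as $r\to\infty$. In the other case it follows from convexity and $B\subset B(x,2)\subset B(x,2e)\subset7B$.

Since $M(x,e)\ge0$, we get $M_0(x)\ge-1$. Hence

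$$
N_0(x)\le1,\qquad -u(x)\le1+\sum_{j\ge0}N_j(x)\qquad(x\in B).\tag{4}
$$

**Lemma 6.** *Let $u$ be normalized, $0<q<1$, and $\pi_I=(1-q)q^{I-1}$ for $I\ge1$. If integers $J_I\ge0$ satisfy $1+\sum_I\pi_IJ_I<t$, then*

$$
\{x\in B:u(x)\le-t\}\subset\bigcup_{I\ge1}\{x\in B:N_{J_I}(x)>q^I\}.
$$

*Proof.* Every $N\in[0,1]$ satisfies $N\le\sum_I\pi_I\mathbf 1_{\{N>q^I\}}$, because the sum equals $q^i$ when $q^{i+1}<N\le q^i$. If $x\in B$ is outside the union, then for each $I$ at most $J_I$ indices $j\ge0$ satisfy $N_j(x)>q^I$. By (4), $-u(x)\le1+\sum\pi_IJ_I<t$. ∎

## 3. Constant growth rate forces flatness

Let $e_0=0$, and let $e_1,\dots,e_n$ be the standard basis. With one small ball, the next lemma would be the three-ball inequality, with $\kappa=1/2$. Using $n+1$ balls gives a strict gain.

**Lemma 7.** *There are $\kappa\in(0,\frac12)$ and $T_0\ge1$, depending only on $n$, with the following property. Let $T\ge T_0$ and $a\le b$, and let $v$ be psh on $B(0,e^T)$. Suppose that $v\le b$ on this ball and $v\le a$ on $\bigcup_{i=0}^nB(e_i,e^{-T})$. Then $v\le\kappa b+(1-\kappa)a$ on $B(0,1)$.*

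*Proof.* We may assume $a=0$ and $b=1$. For a vector $\xi=(\xi_0,\dots,\xi_n)$ of distinct nonzero complex numbers, put

$$
\ell_i(\zeta)=\prod_{j\ne i}\frac{\zeta-\xi_j}{\xi_i-\xi_j},\qquad\phi_\xi=(\ell_1,\dots,\ell_n).
$$

The curve $\phi_\xi$ has degree $n$, and $\phi_\xi(\xi_i)=e_i$ for all $n+1$ indices $i$.

*The points $\phi_\xi(0)$ fill a ball.* Take $\xi_n=1$ and use the coordinates $\beta_i=\xi_{i-1}/\xi_i$. Then

$$
\ell_i(0)=\prod_{j<i}\frac{-\xi_j/\xi_i}{1-\xi_j/\xi_i}\ \prod_{j>i}\frac1{1-\xi_i/\xi_j}
=(-1)^i\beta_1\beta_2^2\cdots\beta_i^i\,f_i(\beta),
$$

where $f_i$ is holomorphic near $0$ and $f_i(0)=1$. As $\beta\to0$, the matrix $(\partial\log\ell_i(0)/\partial\log\beta_m)_{i,m}$ tends to a triangular matrix with diagonal $1,2,\dots,n$. So it is invertible at some point with all $\beta_i$ small and nonzero. By the inverse function theorem, there are a compact set $\Xi$ of vectors $\xi$ as above and a ball $B(z_0,\rho)$, $\rho\le1$, contained in $\{\phi_\xi(0):\xi\in\Xi\}$. These objects depend only on $n$.

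*The estimate on a curve.* Fix $\xi\in\Xi$ and let $h(\zeta)=\sum_{i=0}^n\log|\zeta-\xi_i|$. The nodes are uniformly bounded and uniformly separated, so

$$
|\phi_\xi(\zeta)|\le C\big(1+e^{h(\zeta)/(n+1)}\big)^n,\qquad\min_i|\zeta-\xi_i|\le Ce^{h(\zeta)} .
$$

Hence there is $C_1=C_1(n)$ such that, for large $T$,

$$
\begin{aligned}
h(\zeta)\le\tfrac{n+1}nT-C_1&\ \Longrightarrow\ \phi_\xi(\zeta)\in B(0,e^T),\\
h(\zeta)\le-T-C_1&\ \Longrightarrow\ \phi_\xi(\zeta)\in\textstyle\bigcup_iB(e_i,e^{-T}).
\end{aligned}
$$

The function $h$ is harmonic on the bounded open set $\{-T-C_1<h<\frac{n+1}nT-C_1\}$, which contains $0$ for large $T$. The maximum principle for $v\circ\phi_\xi$ on this set gives

$$
v(\phi_\xi(0))\le\frac{h(0)+T+C_1}{(2n+1)T/n}\le\frac n{2n+1}+\frac CT .
$$

This bounds $v$ on $B(z_0,\rho)$.

Now use convexity of $\max_{B(z_0,r)}v$ in $\log r$, at the radii $\rho$, $|z_0|+1$ and $e^T-|z_0|$. It gives $v\le\frac n{2n+1}+\frac{C'}T$ on $B(0,1)$. Any $\kappa\in(\frac n{2n+1},\frac12)$ therefore works for large $T_0$. ∎

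From now on, fix $q=q(n)\in(0,1)$ such that $\sigma:=(1-\kappa)q-\kappa>0$. Also fix an integer $K=K(n)$ with

$$
K\ge T_0+2n+2,\qquad\sigma K>6n^2+2n+2 .
$$

**Lemma 8.** *Let $j$ and $w\ge1$ be integers, and let $u$ be psh on $B(x,e^{-j+Kw})$. Suppose $N_{j-Kw}(x)\le\nu$, where $\nu>0$. Then the set*

$$
S=\{y\in B(x,e^{-j}):\ N_{j+Kw}(y)>q\nu\}
$$

*lies within distance $e^{-j-w}$ of a hyperplane.*

*Proof.* After translating, dilating and replacing $u$ by $(u-M_j(x))/\nu$, we may assume $x=0$, $j=0$, $\nu=1$ and $M_0(0)=0$. Then $M(0,e^i)\le i$ for integers $0\le i\le Kw$.

Let $y\in B(0,1)$. Inclusion of balls gives $M_0(y)\le1$ and $M_{-1}(y)\ge0$, and (3) gives $N_{-2}(y)\le3$. Therefore

$$
M_i(y)\ge-3(i+1)\qquad(i\ge0).\tag{5}
$$

If $y\in S$, monotonicity of $N_i(y)$ also gives

$$
M_i(y)\le1-qi\qquad(0\le i\le Kw).\tag{6}
$$

Suppose the conclusion fails. Then we can choose $y_0,\dots,y_n\in S$ successively, each at distance more than $e^{-w}$ from the affine span of its predecessors. Define a linear map by $\Lambda e_i=y_i-y_0$. We have $\|\Lambda\|\le2\sqrt n\le e^n$ and $|\det\Lambda|\ge e^{-nw}$. So the least singular value of $\Lambda$ is at least $e^{-nw-n(n-1)}\ge e^{-n^2w}$.

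Put $v(z)=u(y_0+\Lambda z)$ and $T=Kw-n-1$. Consider the images of three kinds of balls under $z\mapsto y_0+\Lambda z$.

* The image of $B(0,e^T)$ lies in $B(0,e^{Kw})$. So $v\le b:=Kw$ on $B(0,e^T)$.
* The image of $B(e_i,e^{-T})$ lies in $B(y_i,e^{n-T})$. By (6), $v\le a:=2n+2-qKw$ on $B(e_i,e^{-T})$.
* The image of $B(0,1)$ contains $B(y_0,e^{-n^2w})$. By (5), $\max_{B(0,1)}v\ge-6n^2w$.

Lemma 7 now gives $-6n^2w\le2n+2-\sigma Kw$. This contradicts the choice of $K$. ∎

## 4. Proof of Theorem 1

By translating and dilating, and adding a constant to $u$, we may assume that $B=B(0,1)$, $r_0\ge1$ and $u$ is normalized.

**Proposition 9.** *There is $C_2=C_2(n,A,\gamma)$ such that, for all integers $I\ge1$ and $J\ge0$,*

$$
\mu\{x\in B:N_J(x)>q^I\}\le(J+2)^{C_2I}e^{-\gamma J}\mu(2B).
$$

*Proof.* To each $x\in X\cap B$ with $N_J(x)>q^I$, attach the sequence of integers $i_0\le\dots\le i_J$ in $\{0,\dots,I-1\}$ defined by

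$$
q^{i_j+1}<N_j(x)\le q^{i_j}.
$$

Such a sequence is determined by how often each value occurs, so there are at most $(J+2)^I$ of them. Fix one, and let $F$ be the set of points having this sequence; assume $F\ne\emptyset$. Put $m_j=\mu(F^{(e^{-j})})$. The range $\{0,\dots,J\}$ splits into at most $I$ intervals $[j_-,j_+]$ on which $i_j$ is constant.

*One step.* Suppose $w\ge1$ and $j_-\le j-Kw<j+Kw\le j_+$. Put $r=e^{-j}$. By Lemma 8 with $\nu=q^{i_j}$, for each $x\in F$ the set $F\cap B(x,r)$ lies within $e^{-w}r$ of a hyperplane $L_x$.

Let $Z$ be a maximal $r/4$-separated subset of $F$. Given $z\in F^{(e^{-w}r)}$, choose $y\in F$ with $|z-y|\le2e^{-w}r\le3r/4$, and then $x\in Z$ with $|x-y|\le r/4$. We get $z\in B(x,r)\cap L_x^{(3e^{-w}r)}$.

The balls $B(x,r)$, $x\in Z$, are admissible, lie in $F^{(r)}$, and cover no point more than $9^{2n}$ times. The decay hypothesis therefore gives

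$$
m_{j+w}\le A_1e^{-\gamma w}m_j,\qquad A_1=3^\gamma9^{2n}A.\tag{7}
$$

For $w=1$, inequality (7) holds for every $j$ with no further condition, because $m_{j+1}\le m_j$ and $A_1\ge e^\gamma$.

*Crossing an interval.* Start at $j=j_-$ and repeatedly replace $j$ by $j+w$, where

$$
w=\max\{1,\lfloor g/K\rfloor\},\qquad g=\min\{j-j_-,\,j_+-j\}.
$$

Inequality (7) applies at each step, and the process arrives exactly at $j_++1$.

We always have $w\ge(g+1)/(2K)$. So each step from the first half of the interval multiplies $j-j_-+1$ by at least $1+\frac1{2K}$. Each step from the second half multiplies $j_+-j+1$ by at most $1-\frac1{2K}$. Hence the crossing takes at most $C_n\log(J+2)$ steps.

Crossing all the intervals, we obtain

$$
\mu(F)\le m_{J+1}\le A_1^{C_nI\log(J+2)}e^{-\gamma(J+1)}m_0 .
$$

Since $m_0\le\mu(2B)$, summing over the sequences proves the proposition. ∎

**Proof of (2).** With constants $C_3\ge2$ and $C_4$ to be chosen, put

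$$
\tau=t-C_4\log(t+2),\qquad D_I=C_3I^2\log(t+2),\qquad J_I=\lceil\tau+D_I\rceil .
$$

It suffices to bound the left side of (2) by $e^{-\gamma\tau}\mu(2B)$. This is trivial if $\tau<0$, so assume $\tau\ge0$.

We have $J_I+2\le(t+2)(D_I+2)$ and $\log(D_I+2)\le2\sqrt{D_I}$. Hence

$$
C_2I\log(J_I+2)+I\log2\le\Big(\frac{C_2+1}{C_3}+\frac{2C_2}{\sqrt{C_3\log2}}\Big)D_I\le\gamma D_I,
$$

once $C_3=C_3(n,A,\gamma)$ is large. Proposition 9 then gives

$$
\mu\{x\in B:N_{J_I}(x)>q^I\}\le2^{-I}e^{-\gamma\tau}\mu(2B).
$$

Since $\sum\pi_I=1$ and $\sum\pi_II^2<\infty$, we can choose $C_4=C_4(n,A,\gamma)$ so large that

$$
1+\sum_I\pi_IJ_I\le2+\tau+C_3\log(t+2)\sum_I\pi_II^2<t .
$$

Applying Lemma 6 and summing over $I$ proves (2).

**Proof of (1).** Let $p\ne0$. By (2), $p$ vanishes only on a $\mu$-null subset of $B$. So $t=\frac1k\log(\|p\|_B/\|p\|_\omega)$ is finite, and (2) gives $\lambda\le(t+2)^Ce^{-\gamma t}$.

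Since $(t+2)^C\le C'e^{\gamma t/2}$, it follows that $t+2\le C''\log(e/\lambda)$. Substituting back gives $e^{\gamma t}\le\lambda^{-1}(C''\log(e/\lambda))^C$. This is (1), after enlarging $C$. ∎

## 5. Proofs of Corollary 2 and Theorem 4

For a hyperplane $L$, let $\ell\in\mathcal P_1$ satisfy $|\ell|=\operatorname{dist}(\cdot,L)$. Then $\|\ell\|_{B(x,r)}\ge r$ for every ball.

**Proof of Corollary 2.** Suppose (R) holds with exponent $c$. Apply it to $\ell$ and $\omega=B\cap L^{(\varepsilon r)}$. This gives $\mu(\omega)\le C\varepsilon^{1/c}\mu(B)$. Hence $\gamma^*\ge1/c$, and taking $\varepsilon$ small shows that $X$ is diffuse.

Conversely, if $\mu$ is doubling and $(A,\gamma)$-decaying, then (1) gives (R) with every exponent $c>1/\gamma$. It remains to show that a doubling measure with diffuse support is decaying. This is a standard porosity argument, which we include.

Fix an admissible ball $B=B(x,r)$ and a hyperplane $L$. Put $\eta=\delta/10$ and $S_\rho=B(x,r+\rho)\cap L^{(\rho)}$ for $0<\rho\le r$. Let $Z$ be a maximal $\rho$-separated subset of $X\cap S_{\eta\rho}$. For $z\in Z$, choose $y_z\in X\cap B(z,\rho/4)$ with $\operatorname{dist}(y_z,L)\ge\delta\rho/4$.

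The balls $B(y_z,\eta\rho)$ are disjoint and lie in $S_\rho\setminus S_{\eta\rho}$. By doubling,

$$
\mu(S_{\eta\rho})\le\sum_z\mu(B(z,\rho))\le C\sum_z\mu(B(y_z,\eta\rho))\le C\big(\mu(S_\rho)-\mu(S_{\eta\rho})\big).
$$

Iterating from $\rho=r$ gives $\mu(B\cap L^{(\eta^ir)})\le(\frac C{C+1})^i\mu(2B)$. Together with doubling, this is the required decay. ∎

**Remark.** For a doubling measure with diffuse support, integrating (2) in $t$ gives

$$
\frac1{\mu(B)}\int_B\log\frac{\|p\|_B}{|p|}\,d\mu\le Ck
$$

on admissible balls. So $\log|p|$ has mean oscillation $O(k)$ on these balls. By Jensen's inequality, $\|p\|_B\le e^{Ck}\mu(B)^{-1}\int_B|p|\,d\mu$. This extends the BMO and reverse Hölder results [BB, Corollaries 2.3, 2.4] to diffuse $s$-sets of every dimension.

**Proof of Theorem 4.** Taking powers of linear polynomials gives $R_k\ge R_1^k$.

For the upper bound, assume $R_1<\infty$. Put $w=\lfloor\log R_1\rfloor+1$ and $H=Kw\ge4$. Testing the definition of $R_1$ on $\ell$ shows that, for an admissible ball $B(x,r)$, the set $X\cap B(x,r)$ never lies within $e^{-w}r$ of a hyperplane.

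We may assume that $B=B(0,1)$ is admissible and that $u=\frac1k\log|p|$ is normalized. We construct points $x_i\in X$ with $N_{2iH}(x_i)\le q^i$, starting from $x_0=0$. Given $x_i$, apply Lemma 8 with $j=(2i+1)H$ and $\nu=q^i$. It yields a point

$$
x_{i+1}\in X\cap B(x_i,e^{-(2i+1)H})\quad\text{with}\quad N_{(2i+2)H}(x_{i+1})\le q^{i+1}.
$$

The points converge to some $x\in X\cap B$, and $|x-x_i|\le2e^{-(2i+1)H}\le e^{-2iH-3}$. By (3), $N_{2iH+1}(x)\le3q^i$. Then (4) and monotonicity give

$$
-u(x)\le2+\frac{6H}{1-q}\le C_n\log(2R_1).
$$

Thus $\|p\|_B\le(2R_1)^{C_nk}|p(x)|$. ∎

## 6. Proof of Theorem 3

In this section points of $\mathbb R^2$ are written $z=(x,y)$, and $\Delta(z,r)$ is a closed real disc. We find arbitrarily many points, no three nearly collinear, around which one polynomial is as small as a power of a linear function is around its zero line. We then concentrate a measure near those points.

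For an integer $D\ge1$ and $\eta>0$, let $\mathcal W(D,\eta)$ be the class of real polynomials

$$
p(x,y)=y^k+\sum_{D<l\le k}a_l(x)y^{k-l},\qquad\deg a_l\le\eta l,\quad k=k(p)\ge1 .
$$

This class is closed under taking powers. If $\eta\le1$, the total degree of $p$ is $k(p)$. Say that $p$ is *small* on a set if $|p|<3^{k(p)}$ there.

**Lemma 10.** *Let $\eta D\ge1$ and $h\ge1$, and let $p\in\mathcal W(D,\eta)$ be small on a compact set $S$. For every sufficiently large $T$, some $\tilde p\in\mathcal W(D,3\eta)$ is small on $S\cup\Delta((T,h),1)$.*

*Proof.* Replacing $p$ by a power, assume $k>D$ and $2^kh^D<3^k$. By the binomial theorem,

$$
P(y):=\sum_{i=0}^D\binom ki h^i(y-h)^{k-i}=y^k+\sum_{D<l\le k}c_ly^{k-l}
$$

for some real $c_l$. For $|y-h|\le1$ we have $|P(y)|\le2^kh^D<3^k$.

Define $\tilde p$ by the coefficients

$$
\tilde a_l(x)=c_l+(a_l(x)-c_l)(1-x/T)^{\lfloor\eta l\rfloor+1},\qquad D<l\le k.
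$$

Their degrees are at most $2\eta l+1\le3\eta l$. As $T\to\infty$, we have $\tilde a_l(x)\to a_l(x)$ and $\tilde a_l(T+x)\to c_l$ locally uniformly. Hence $\tilde p(x,y)\to p(x,y)$ and $\tilde p(T+x,y)\to P(y)$ locally uniformly, and the lemma follows. ∎

**The points.** Put $v_0=0$ and $T_0=\sigma_0=1$. For $j\ge1$ we choose $v_j=(T_j,h_j)$ with $h_j=10T_{j-1}$. We require $T_j$ to be so large that $\sigma_j:=h_j/T_j\le\sigma_{j-1}/10$. In particular $T_j\ge100T_{j-1}$.

Split the positive integers into consecutive blocks of lengths $m=1,2,\dots$. In block $m$, start with $p=y\in\mathcal W(3^m,3^{-m})$ and $S=\emptyset$. Apply Lemma 10 once for each index $j$ of the block, with $h=h_j$ and $T=T_j$ large enough. We obtain $p_m\in\mathcal W(3^m,1)$ that is small on $\omega_m$, the union of the $m$ disjoint discs $\Delta(v_j,1)$ of this block.

No line meets three of the discs $\Delta_j=\Delta(v_j,T_{j-1})$, $j\ge1$. Indeed, let $i<j$, $z\in\Delta_i$ and $z'\in\Delta_j$. Then

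$$
|z'-z-v_j|\le3T_{j-1}=0.3h_j\le0.3T_j,
$$

so the slope of $z'-z$ lies in $[\sigma_j/2,2\sigma_j]$. These intervals are disjoint for different $j$.

**The measure.** Let $G=\{v_j:j\ge0\}$ and $d\mu=\operatorname{dist}(z,G)^{\gamma-2}\,dx\,dy$. We claim that

$$
\mu(L^{(\rho)})\le C\rho^\gamma\quad\text{for every real line }L\text{ and every }\rho>0.\tag{8}
$$

If $|z-v_j|>T_j$, then $|z|\le3|z-v_j|$. So the density is at most

$$
9|z|^{\gamma-2}+\sum_{j\ge1}|z-v_j|^{\gamma-2}\mathbf 1_{\Delta(v_j,T_j)}(z).
$$

Since $0<\gamma<1$, integrating first along lines parallel to $L$ gives, for any $v$,

$$
\int_{L^{(\rho)}}|z-v|^{\gamma-2}\,dx\,dy\le C\rho\max\{\rho,\operatorname{dist}(v,L)\}^{\gamma-1}\le C\rho^\gamma .
$$

This handles the first term. The other terms fall into three groups.

* Those with $T_j\le\rho$ have total mass at most $C\sum_{T_j\le\rho}T_j^\gamma\le C\rho^\gamma$.
* Those with $T_{j-1}>\rho$ and $L\cap\Delta_j=\emptyset$ contribute at most $C\rho\sum_{T_{j-1}>\rho}T_{j-1}^{\gamma-1}\le C\rho^\gamma$.
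* At most three indices remain, and each contributes at most $C\rho^\gamma$.

This proves (8).

Now take any disc $\Delta=\Delta(z,r)$. If $\operatorname{dist}(z,G)\ge4r$, the density is comparable to a constant on $2\Delta$, so the doubling and decay bounds hold for $\Delta$. Otherwise the density is at least $(5r)^{\gamma-2}$ on $\Delta$. Then $\mu(\Delta)\ge cr^\gamma$, and both bounds follow from (8). Thus $\mu$ is doubling and $(A,\gamma)$-decaying.

**Failure of the endpoint.** Let $T$ be the last $T_j$ of block $m$, let $k=k(p_m)$, and let $B=B(0,2T)\supset\omega_m$. We have $\mu(\omega_m)\ge m$, and $\mu(B)\le CT^\gamma$ by (8). The polynomial $p_m(0,\cdot)$ is monic of degree $k$, so Chebyshev's theorem on $[-2T,2T]$ gives $\|p_m\|_{B\cap\mathbb R^2}\ge T^k$.

Inequality (R) with exponent $1/\gamma$ would therefore imply

$$
T^k\le(C'T^\gamma/m)^{k/\gamma}\,3^k,
$$

that is, $m\le3^\gamma C'$ for every $m$. This is false. ∎

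## 7. Proof of Theorem 5

Assume that $B=B(0,1)$ and that $u=\frac1k\log|p|$ is normalized. In this section constants depend only on $n$.

For $R>0$, let $\mathcal A_i$ be the operator of averaging over the circle of radius $R$ in the $i$-th variable. Put $u_R=\mathcal A_1\cdots\mathcal A_nu\ge u$.

Consider a complex line in the $i$-th coordinate direction on which $p\not\equiv0$. On it $u=c+\frac1k\sum_l\log|z_i-a_l|$, with at most $k$ terms, and

$$
\mathcal A_iu=c+\frac1k\sum_l\log\max\{|z_i-a_l|,R\}.
$$

So $\mathcal A_iu$ is $1/R$-Lipschitz in $z_i$, and the integral of $\mathcal A_iu-u\ge0$ over $z_i\in\mathbb K$ is at most $2R^d$. It follows that $u_R$ is $n/R$-Lipschitz. Writing $u_R-u=\sum_i\mathcal A_1\cdots\mathcal A_{i-1}(\mathcal A_iu-u)$ and using Tonelli's theorem, we also get

$$
\int_{2B\cap\mathbb K^n}(u_R-u)\le CR^d\tag{9}
$$

with respect to Lebesgue measure on $\mathbb K^n$.

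Let $0<\theta<1$, $J\ge0$ and $E=\{x\in B\cap\mathbb K^n:N_J(x)>\theta\}$. Put $\rho=e^{-J}$ and $R=4n\rho/\theta$. For $x\in E$ and $y\in B(x,\rho/e)$,

$$
u(y)\le M_{J+1}(x)<M_J(x)-\theta\le u_R(y)+\frac{2n\rho}R-\theta=u_R(y)-\frac\theta2 .
$$

Take a maximal $\rho$-separated subset of $E$. The balls of radius $\rho/e$ about its points are disjoint, so by (9) it has at most $C\theta^{-3}\rho^{d-dn}$ points. Hence

$$
\mathcal H^s_\infty(E)\le C\theta^{-3}e^{-\alpha J}.\tag{10}
$$

Put $b=\log(2/q^3)$ and $C_5=5+b/(1-q)$. Given $t\ge0$, let $\tau=t-C_5/\alpha$. If $\tau\ge0$, set $J_I=\lceil\tau+bI/\alpha\rceil$. Since $\alpha\le2$,

$$
1+\sum_I\pi_IJ_I\le2+\tau+\frac b{\alpha(1-q)}<t .
$$

Lemma 6 and (10) give

$$
\mathcal H^s_\infty\{x\in B\cap\mathbb K^n:u(x)\le-t\}\le C\sum_I2^{-I}e^{-\alpha\tau}=Ce^{C_5}e^{-\alpha t}.
$$

If $\tau<0$, the same bound holds because the content is at most $1$. Taking $t=-\sup_\omega u$ proves the inequality.

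For optimality, take $p=z_1^k$ and $\omega=\{z\in B\cap\mathbb K^n:|z_1|\le\varepsilon\}$ with $\varepsilon$ small. Lebesgue measure on $\omega$, multiplied by $\varepsilon^{\alpha-d}$, gives mass at most $C\rho^s$ to every ball of radius $\rho$. Hence $\mathcal H^s_\infty(\omega)\ge c\varepsilon^\alpha$, while $\|p\|_B/\|p\|_\omega=\varepsilon^{-k}$. Letting $\varepsilon\to0$ rules out every exponent smaller than $k/\alpha$. ∎
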